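\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Rotor-router aggregation with defects along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
Rotor-router aggregation and internal DLA on $\Z^2$ grow as disks, but
changing the routing rule along a few rays can change the shape. For periodic
changes along finitely many rays, subject to an irreducibility condition, we
prove that the two models have a common limit shape, and that the shapes are
classified by two numbers per ray. This solves a problem of Levine and Peres
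about rotors that point downward along a half-axis. For equally spaced rays
with a common drift we find the shape explicitly; the disk and the diamond are
two members of the resulting family. We also show that every strictly
star-shaped polygon is a limit shape.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Rotor-router walk~\cite{PDDK96} imitates a Markov chain without using any
randomness. Each site has a \emph{rotor}, which sends successive visitors to
the neighboring sites in a fixed order, with frequencies given by the
transition probabilities of the chain. In \emph{rotor-router aggregation} on
$\Z^2$ we begin with $A_1=\{o\}$, where $o$ is the origin. To obtain $A_{n+1}$
we release a chip at $o$, let it follow the rotors until it leaves $A_n$, and
add the site it has reached. If the chips perform independent random walks
instead, the model is called \emph{internal DLA}.

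For simple random walk, both clusters are asymptotically disks. This was proved
by Lawler, Bramson and Griffeath~\cite{LBG92} for internal DLA, and by Levine
and Peres~\cite{LP09} for the rotor-router model. The disk is fragile, however.
Kager and Levine found that if steps along the axes toward the origin are
turned around, then internal DLA grows as a diamond~\cite{KL10a}, and so does
rotor-router aggregation from one special initial configuration~\cite{KL10b}.
Their proofs use exact features of this walk: a uniform layering property in
the first case, and a formula for the odometer in the second.

Levine and Peres~\cite[Section~8]{LP10} had earlier simulated another variant,
in which the rotors on the positive $x$-axis always point downward. They posed
the problem of proving that it has a limit shape, given by Hele-Shaw flow.
Etingof~\cite[Section~3]{Eti09} formulated the continuum problem and derived
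moment identities which any solution must satisfy, leaving the existence of the
scaling limit open.

In this paper we prove a shape theorem that covers both examples. We consider
\emph{ray walks}, which agree with simple random walk outside a bounded
neighborhood of finitely many rays from the origin. Each ray has a
\emph{skewness} $p\in[0,1]$, the probability that a long excursion from the ray
lies on its counterclockwise side, and a \emph{drift} $\gamma\in\R$, which
measures the outward push along the ray. A ray with $(p,\gamma)=(\frac12,0)$ is
called \emph{trivial}. Precise definitions appear at the end of this section.

We say that a compact set $D\subset\C$ is the \emph{limit shape} of $(A_n)$ if
for every compact subset $E$ of the interior of $D$ and every open set
$O\supset D$,
\[
  \sqrt n\,E\cap\Z^2\ \subset\ A_n\ \subset\ \sqrt n\,O
  \qquad\text{for all large $n$.}
\]

\begin{theorem}
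\label{thm:shape}
For every ray walk there is a compact set $D$ which is the limit shape of
rotor-router aggregation, for every choice of rotors, and is almost surely the
limit shape of internal DLA. The set $D$ has area $1$, is star-shaped about
$o$, contains $o$ in its interior, and has boundary of area zero. Two ray walks
have the same limit shape if and only if they have the same nontrivial rays,
with the same skewnesses and drifts.
\end{theorem}

The set $D$ is the support of the unique solution of the obstacle problem
\eqref{eq:pde}--\eqref{eq:jump} below. A special case answers the question of
Levine and Peres and confirms Etingof's identities.

\begin{corollary}
\label{cor:down}
Suppose that the rotors on the positive $x$-axis always point downward, and all
other rotors cycle through the four directions. Then rotor-router aggregation
has a limit shape $D$, which does not depend on the initial rotors. For all
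integers $m\geq1$,
\[
  \int_D\re (z^m)=\int_D\re (z^m\log z)=0,
\]
where the integrals are with respect to area and $-2\pi<\arg z<0$.
\end{corollary}

When the rays are arranged symmetrically we can compute the shape. Write
${}_2F_1$ for the Gauss hypergeometric function.

\begin{theorem}
\label{thm:explicit}
Let $k\geq1$ and $-1<\lambda<1$. Suppose that the $k$ rays $\arg z=2\pi j/k$
have skewness $\frac12$ and drift $\tan(\pi\lambda/2)$, and that any other rays
are trivial. Then $D$ is a dilate of the image of the closed unit disk under
the conformal map
\[
  f(\zeta)=\zeta\;{}_2F_1\Bigl(\frac2k,\frac\lambda2;\,
  1+\frac2k-\frac\lambda2;\,\zeta^k\Bigr).
\]
The interior angle of $D$ on each of the $k$ rays is $\pi(1-\lambda)$, and $D$
is convex if and only if $0\leq\lambda\leq2/k$.
\end{theorem}

For $k=4$, the value $\lambda=0$ gives the disk, and $\lambda=\frac12$ gives
the diamond of \cite{KL10a,KL10b}. A stronger outward drift produces a star
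with four concave sides. If the \emph{outward} steps on the axes are turned
around, then $\lambda=-\frac12$, and the shape is a four-leaf clover whose
leaves meet at right angles.

Our last result shows that, up to dilation and approximation, being star-shaped
is the only constraint on $D$. Call a polygon \emph{strictly star-shaped} if
$o$ lies strictly on the inner side of the line through each of its sides.

\begin{theorem}
\label{thm:polygon}
Every strictly star-shaped polygon is a dilate of the limit shape of a ray
walk, whose rays pass through its vertices. The transition probabilities can
all be taken arbitrarily close to $\frac14$. If the vertices have rational
coordinates, the rotors can be taken periodic, with a common period.
\end{theorem}

Two features of ray walks shape the proof of Theorem~\ref{thm:shape}. First,
they are in general not reversible, and we have no estimates for their Green
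functions. We work with local test functions instead. Second, the singularity
of the limiting odometer at the origin depends on the rays, and need not even
be integrable. We therefore prove a uniqueness theorem which assumes nothing at
the origin. The argument uses compactness, and gives no rate of convergence.

The description of aggregation by an obstacle problem comes from
\cite{LP09,LP10}, and Pegden and Smart~\cite{PS13} used compactness and
uniqueness to prove convergence of the abelian sandpile. For a single periodic
interface, skewness and tangential drift appear in the invariance principles of
Hairer and Manson~\cite{HM11} and of Bogdanskii, Pavlyukevich and
Pilipenko~\cite{BPP21}. Hypergeometric maps are familiar from self-similar
Hele-Shaw flow in wedges~\cite{GV06,Eti09}. In particular, putting $\lambda=-1$
in the formula for $f$ gives, up to rotation, Etingof's solution for absorbing
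rays, a model that we do not treat here.

We turn to the definitions. Let $P$ be a nearest-neighbor transition matrix on
$\Z^2\subset\C$, and write
\[
  L\phi(z)=\sum_wP(z,w)\bigl(\phi(w)-\phi(z)\bigr).
\]
A \emph{choice of rotors} assigns to each site $z$ an infinite sequence of
sites $w$ with $P(z,w)>0$, in which $w$ occurs $mP(z,w)+O(1)$ times among the
first $m$ terms, uniformly in $z$, $w$ and $m$. The $m$th departure from $z$
goes to the $m$th term. Such sequences exist for every $P$~\cite{Tij80}.
Periodic rotors with bounded periods and the correct frequencies qualify,
whatever their initial positions.

Let $\Gamma_1,\dots,\Gamma_J$ be rays from $o$ in counterclockwise order, with
indices taken modulo $J$. Let $\Gamma$ be their union, and $d(z)$ the distance
from $z$ to $\Gamma$. Near $\Gamma_j$ we use coordinates $(x,y)$ rotated so
that $\Gamma_j$ is the positive $x$-axis. Write $y^\pm=\max(\pm y,0)$. We call
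$P$ a \emph{ray walk}, with skewnesses $p_j=1-q_j\in[0,1]$ and drifts
$\gamma_j$, if there are constants $K,K'\geq1$ such that the following hold.
\begin{enumerate}
\item[(R1)] If $d(z)>K$, then $P(z,w)=\frac14$ for each neighbor $w$ of $z$.
\item[(R2)] Every site can be joined to the set $\{d>K+2\}$, and every site
other than $o$ can be reached from this set, by a path of at most $K'$ steps,
each of probability at least $1/K'$.
\item[(R3)] For each $j$ there are functions on $\Z^2$ of the form
\[
  X_j=x-\gamma_j|y|+O(1),\qquad Y_j=q_jy^+-p_jy^-+O(1),
\]
such that $LX_j=LY_j=0$ at all but finitely many sites of some cone
$\{|y|<\eta_0x\}$ around $\Gamma_j$.
\item[(R4)] Either all $p_j$ are positive, or all $q_j$ are positive.
\end{enumerate}
Condition (R4) says that chips can travel around the origin in at least one
direction. Trivial rays can always be added, so we assume that the open sector
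$S_j$ between $\Gamma_j$ and $\Gamma_{j+1}$ has angle $\alpha_j<\pi$.

For example, suppose that only the axes are modified, and that on a given
half-axis the walk steps outward, inward, counterclockwise and clockwise with
probabilities $a,b,l,r$, where $l+r>0$. Then (R3) holds with no error terms,
and
\[
  p=\frac{l}{l+r},\qquad\gamma=\frac{a-b}{l+r}.
\]
The layered square lattice of~\cite{KL10b} has $(p,\gamma)=(\frac12,1)$ on each
half-axis. The walk in Corollary~\ref{cor:down} has one nontrivial ray, with
$(p,\gamma)=(0,0)$. More generally, (R3) is automatic for a periodic
modification along a ray of rational slope, provided the walk can cross it; see
Lemma~\ref{lem:periodic}.

Throughout, $c$ and $C$ denote positive constants which do not depend on $n$.
We write $B(z,r)$ for the closed disk of radius $r$ about $z$. We fix a smooth
nonincreasing function $\chi$ of $|z|$ which equals $1$ for $|z|\leq1$ and $0$
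for $|z|\geq2$.

\section{Uniqueness for the Obstacle Problem}
\label{sec:unique}

This section concerns the continuum problem alone. If a function $w$ on
$\C\setminus\Gamma$ has one-sided limits on the rays, we write
\[
  \hat w(x)=w(x,0+)+w(x,0-).
\]
A \emph{solution of the obstacle problem} is a function
$v:\C\setminus\Gamma\to[0,\infty)$ with bounded support, whose restriction to
each $S_j$ extends to a $C^1$ function on $\bar S_j\setminus\{o\}$, such that
$\Omega=\{v>0\}$ has area $1$ and, for all $j$,
\begin{align}
  \Delta v&=1_\Omega&&\text{in $S_j$},\label{eq:pde}\\
  v(x,0+)=p_j\hat v(x),\quad v(x,0-)&=q_j\hat v(x)
    &&\text{on $\Gamma_j\setminus\{o\}$},\label{eq:skew}\\
  \partial_yv(x,0+)-\partial_yv(x,0-)&=\gamma_j\partial_x\hat v(x)
    &&\text{on $\Gamma_j\setminus\{o\}$}.\label{eq:jump}
\end{align}
Equation~\eqref{eq:pde} is meant in the sense of distributions.

\begin{theorem}[Uniqueness]
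\label{thm:unique}
If \textup{(R4)} holds, the obstacle problem has at most one solution.
\end{theorem}

Some condition like (R4) is needed. If the axes send every chip into the first
or the third quadrant, then any two quarter disks in these quadrants with total
area $1$ support a solution. By reflecting the plane, we may assume in this
section that all $p_j$ are positive.

Let $\cV$ be the space of functions with bounded support which are locally
Lipschitz on each $\bar S_j\setminus\{o\}$ and satisfy~\eqref{eq:skew}. For
$w\in\cV$, and $\phi$ locally Lipschitz on $\C$ and zero near $o$, define
\[
  \langle\cL w,\phi\rangle=-\int_{\C\setminus\Gamma}\nabla w\cdot\nabla\phi
  +\sum_j\gamma_j\int_{\Gamma_j}\hat w\,\partial_x\phi .
\]
If this is nonnegative for all $\phi\geq0$, then $\cL w$ is a Radon measure on
$\C\setminus\{o\}$. By Green's formula, a solution of the obstacle problem
satisfies $\cL v=1_\Omega$. If $\phi$ is also $C^2$ on each closed sector, then
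Green's formula and~\eqref{eq:skew} give
\begin{equation}
\label{eq:green}
  \langle\cL w,\phi\rangle=\int_{\C\setminus\Gamma}w\,\Delta\phi
  +\sum_j\int_{\Gamma_j}\hat w\,T_j\phi,
\end{equation}
where
\[
  T_j\phi=p_j\,\partial_y\phi(x,0+)-q_j\,\partial_y\phi(x,0-)
  +\gamma_j\,\partial_x\phi(x,0).
\]

We will show that if $w$ is the difference of two solutions, then $w^+$ and
$w^-$ are subsolutions, and that there is no room for both of them near the
origin. The first lemma carries Kato's inequality across the rays.

\begin{lemma}
\label{lem:kato}
Let $v_1,v_2$ be solutions, let $\Omega_i=\{v_i>0\}$, and let $w=v_1-v_2$. Then
$w^+\in\cV$ and $\cL w^+\geq1_{\Omega_1\setminus\Omega_2}$.
\end{lemma}

\begin{proof}
The one-sided limits of $w^+$ on $\Gamma_j$ are $p_j\hat w^+$ and
$q_j\hat w^+$, so $w^+\in\cV$. Inside the sectors, Kato's
inequality~\cite{Kat72} gives
$\Delta w^+\geq1_{\{w>0\}}\Delta w=1_{\Omega_1\setminus\Omega_2}$. Test this
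against $\phi\min(d/\varepsilon,1)$, where $\phi\geq0$, and let
$\varepsilon\to0$. We obtain
\[
  -\int\nabla w^+\cdot\nabla\phi\ \geq\ \int_{\Omega_1\setminus\Omega_2}\phi
  +\int_\Gamma\phi\sum\partial_\nu(w^+).
\]
Here the sum is over the two sides of the ray, and $\partial_\nu$ is the
one-sided normal derivative pointing away from it. On each side,
$\partial_\nu(w^+)\geq1_{\{\hat w>0\}}\partial_\nu w$. Indeed, if the limit of
$w$ from that side is nonzero, it has the sign of $\hat w$, and equality holds;
if it is zero, the left side is $(\partial_\nu w)^+$. By~\eqref{eq:jump}, the
sum is therefore at least $\gamma_j\partial_x(\hat w^+)$ almost everywhere on
$\Gamma_j$. Now integrate by parts along the rays.
\end{proof}

Next we prove a weak Harnack inequality. Let $E=\{1\leq|z|\leq2\}$ and
\[
  [w]_\varepsilon=\varepsilon^{-2}\int_{\varepsilon E}w
  +\varepsilon^{-1}\int_{\varepsilon E\cap\Gamma}\hat w .
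\]

\begin{lemma}
\label{lem:harnack}
Let $B$ be a closed disk in one of the open sectors. There are a constant $C$
and a compact set $E'\subset\C\setminus\{o\}$ with the following property. If
$w\in\cV$ satisfies $w\geq0$ and $\cL w\geq0$, if $\varepsilon>0$, and if
$Z\subset\varepsilon B$ has at least half the area of $\varepsilon B$, then
\[
  [w]_\varepsilon\leq C\varepsilon^{-2}\int_Zw+C\,\cL w(\varepsilon E').
\]
\end{lemma}

\begin{proof}
The pairing $\langle\cL w,\phi\rangle$ is invariant under dilations, so we may
take $\varepsilon=1$. Let $E_0$ be a compact subset of the sector containing
$B$. Choose a smooth domain $O\supset E_0\cup B$ with compact closure in that
sector. In $O$ we have $w=h-G$, where $h\geq w\geq0$ is harmonic and $G$ is the
Green potential of $\cL w$. Since $\int_OG\leq C\cL w(O)$, Harnack's inequality
for $h$ gives
\begin{equation}
\label{eq:inside}
  \int_{E_0}w\leq C\int_Zh\leq C\int_Zw+C\,\cL w(O).
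\end{equation}

Now fix a point $(x_0,0)\neq o$ of $\Gamma_j$. For small $\tau>0$ let
\[
  \psi=\tau+\frac2{p_j}y^+-y^-+(2+\gamma_j^2)y^2-(x-x_0-\gamma_j|y|)^2 .
\]
Then $\Delta\psi=2$ off the ray, $T_j\psi=2-q_j\geq1$, and $\psi<0$ on the line
$y=-2\tau$. Let $\phi=(\psi^+)^3\chi(y^+/\tau)$ for $y\geq-2\tau$, and $\phi=0$
otherwise. This function is supported near $(x_0,0)$. We have
$T_j\phi\geq3(\psi^+)^2$, and $\Delta\phi\geq6(\psi^+)^2$ for
$-2\tau\leq y\leq\tau$. Hence~\eqref{eq:green} shows that for some neighborhood
$O'$ of $(x_0,0)$,
\begin{equation}
\label{eq:across}
  \int_{O'}w+\int_{O'\cap\Gamma_j}\hat w
  \leq C\int_{E_1}w+C\,\cL w(\operatorname{supp}\phi),
\end{equation}
where $E_1=\operatorname{supp}\phi\cap\{y\geq\tau\}$ is a compact subset of
$S_j$.

The set $O'$ contains a disk in $S_{j-1}$. Applying \eqref{eq:inside} and
\eqref{eq:across} alternately, we can therefore pass clockwise from the sector
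containing $B$ to every other sector and ray. Finitely many of the resulting
sets cover $E$.
\end{proof}

The last lemma supplies a weight adapted to the singularity at the origin.

\begin{lemma}
\label{lem:weight}
There are numbers $0\leq\sigma<s_*$ and positive continuous functions $H_s$ on
$\C\setminus\{o\}$, depending continuously on $s\in[\sigma,s_*)$, such that
$H_s$ is homogeneous of degree $s$, is harmonic in each sector and smooth up to
its sides, and satisfies $T_jH_s\geq0$ for all $j$. Moreover $T_jH_\sigma=0$
for all $j$.
\end{lemma}

\begin{proof}
Let $s_*=\pi/\max_j\alpha_j$. For $0\leq s<s_*$ and a positive vector
$(c_1,\dots,c_J)$, define
\[
  H=|z|^s\,
  \frac{c_j\sin(s(\alpha_j-\theta))+c_{j+1}\sin(s\theta)}{\sin(s\alpha_j)}
  \qquad\text{in $S_j$},
\]
where $\theta$ is the angle from $\Gamma_j$ and the case $s=0$ is understood as
a limit. Then $H>0$, and $T_jH=|z|^{s-1}(\mathbf M_sc)_j$, where
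\[
  (\mathbf M_sc)_j
  =p_js\,\frac{c_{j+1}-c_j\cos(s\alpha_j)}{\sin(s\alpha_j)}
  +q_js\,\frac{c_{j-1}-c_j\cos(s\alpha_{j-1})}{\sin(s\alpha_{j-1})}
  +\gamma_jsc_j .
\]
The matrix $\mathbf M_s$ has nonnegative off-diagonal entries, and it is
irreducible because all $p_j>0$. By the Perron--Frobenius theorem it has a
simple real eigenvalue $\kappa(s)$, at least as large as every diagonal entry,
with a positive unit eigenvector. Both depend continuously on $s$. The rows of
$\mathbf M_0$ sum to zero, so $\kappa(0)=0$. If $\alpha_j$ is a largest angle,
then the $j$th diagonal entry tends to $+\infty$ as $s\uparrow s_*$. Hence
$\kappa$ has a largest zero $\sigma$, and is positive on $(\sigma,s_*)$. Let
$H_s$ be the function given by the eigenvector.
\end{proof}

We will use two ways of cutting off near the origin. The first is
multiplication by $\zeta_\varepsilon(z)=1-\chi(z/\varepsilon)$. If $H$ is
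$H_\sigma$ or the constant $1$, and $s$ is its degree of homogeneity, then
\eqref{eq:green} gives
\begin{equation}
\label{eq:flux}
  \langle\cL w,H\zeta_\varepsilon\rangle\leq C\varepsilon^s[w]_\varepsilon
  \qquad\text{for all nonnegative $w\in\cV$}.
\end{equation}
The second is composition with smooth convex functions $F_m$ on $[0,\infty)$
which vanish near $0$ and satisfy $F_m'\uparrow1$ on $(0,\infty)$ as
$m\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $w=v_1-v_2$ as in Lemma~\ref{lem:kato}, and consider the nonnegative
measures $\nu_\pm=\cL w^\pm$. For $s>\sigma$, the function $\phi=F_m(H_s)$
vanishes near $o$ and satisfies $\Delta\phi\geq0$ and $T_j\phi\geq0$. Applying
\eqref{eq:green} to the nonnegative function $\min(v_1,v_2)=v_1-w^+$, we find
that
\[
  \int\phi\,d\nu_+\leq\int_{\Omega_1}\phi\leq\int_{\Omega_1}H_s .
\]
Let $m\to\infty$ and then $s\downarrow\sigma$. By Fatou's lemma, $H=H_\sigma$
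is integrable with respect to $\nu_+$. The same holds for $\nu_-$.

Fix a disk $B$ as in Lemma~\ref{lem:harnack}. For each $\varepsilon$, one of
$w^+$ and $w^-$ vanishes on at least half of $\varepsilon B$. By symmetry we
may assume that this is $w^+$ for a sequence $\varepsilon\to0$. Along this
sequence, \eqref{eq:flux} and Lemma~\ref{lem:harnack} give
\[
  \int H\zeta_\varepsilon\,d\nu_+\leq C\varepsilon^\sigma[w^+]_\varepsilon
  \leq C\varepsilon^\sigma\nu_+(\varepsilon E')
  \leq C\int_{\varepsilon E'}H\,d\nu_+\longrightarrow0 .
\]
The left side tends to $\int H\,d\nu_+$, so $\nu_+=0$. By Lemma~\ref{lem:kato},
$\Omega_1\setminus\Omega_2$ has area zero. As both sets have area $1$, they
agree almost everywhere. Thus $w$ is harmonic in each sector and has bounded
support, so $w=0$.
\end{proof}

\section{Odometer Estimates}
\label{sec:odometer}

Fix a ray walk. We treat the two growth models together. Write $A=A_n$, let
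$u(z,w)$ be the number of steps from $z$ to $w$ taken during the formation of
$A_n$, and let $u(z)=u_n(z)=\sum_wu(z,w)$ be the \emph{odometer}. The set $A$
is connected and contains $o$, and $u$ vanishes outside it. For a function
$\phi$ on $\Z^2$, let $|\nabla\phi|(z)$ be the maximum of $|\phi(w)-\phi(z)|$
over the four neighbors $w$ of $z$. Set
\[
  \delta=n^{-1/10}.
\]

\begin{lemma}
\label{lem:discrepancy}
Suppose that for each $n$ we are given a nonrandom list of at most $n^C$
functions on $\Z^2$. Then for all large $n$ (almost surely, in the case of
internal DLA), every $\phi$ on the list satisfies
\begin{equation}
\label{eq:test}
  \Bigl|\sum_A\phi-n\phi(o)-\sum u\,L\phi\Bigr|
  \leq C\sum_A|\nabla\phi|+\delta\sum u\,|\nabla\phi|^2+\delta^{-2},
\end{equation}
and every edge satisfies $u(z,w)\geq(P(z,w)-\delta)u(z)-\delta^{-2}$.
\end{lemma}

\begin{proof}
For a function $\xi$ on directed edges, let
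\[
  \mathcal E(\xi)=\sum_{z,w}\bigl(u(z,w)-P(z,w)u(z)\bigr)\xi(z,w),\qquad
  \mathcal Q(\xi)=\sum_zu(z)\max_w\xi(z,w)^2 .
\]
If $\xi(z,w)=\phi(w)-\phi(z)$, then summing along the paths of the chips shows
that the left side of~\eqref{eq:test} is $|\mathcal E(\xi)|$. For rotors,
$u(z,w)-P(z,w)u(z)$ is bounded and vanishes for $z\notin A$, which proves both
claims.

For internal DLA, evaluate $\mathcal E$ and $\mathcal Q$ after each step of
each chip. By Hoeffding's lemma,
$\exp(\pm\delta\mathcal E-\delta^2\mathcal Q/2)$ is a supermartingale. Hence
the final values satisfy $|\mathcal E|\leq\delta\mathcal Q+\delta^{-2}$ with
probability at least $1-2e^{-1/\delta}$. Apply this to the listed functions and
to the indicators of the edges starting in $B(o,n)$, and use the
Borel--Cantelli lemma.
\end{proof}

The test functions used below belong to countably many such lists. From now on,
all estimates are asserted for large $n$, and for internal DLA we work on the
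event of probability one where the lemma holds for all these lists.

We record three facts for repeated use. The first is the product rule
\[
  |L(\phi\psi)-\phi L\psi-\psi L\phi|\leq|\nabla\phi|\,|\nabla\psi|.
\]

Second, call a path \emph{short} if it has at most $C$ steps, each of
probability at least $1/C$. Since $u(z,w)\leq u(w)+1$,
Lemma~\ref{lem:discrepancy} gives
\begin{equation}
\label{eq:short}
  u(z)\leq Cu(z')+C\delta^{-2}
  \qquad\text{if there is a short path from $z$ to $z'$.}
\end{equation}
For any fixed $K_1$, every site has a short path to $\{d>K_1\}$, and every site
other than $o$ has a short path from this set. To see this, extend the paths in
(R2) by a lattice path that stays within distance $2$ of a line parallel to the
bisector of the sector.

Third, the bounded error terms in (R3) are harmonic for simple random walk in
the part of the cone away from the ray. After decreasing $\eta_0$, we may
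assume that the cones have disjoint closures apart from $o$, and that $d=|y|$
and $x>2|\gamma_jy|$ in the $j$th cone. By the difference estimate for harmonic
functions \cite[Theorem~6.3.8]{LL10}, we may also assume that
\begin{equation}
\label{eq:corrector}
  \text{the error terms in (R3) have gradient $O(1/(1+d))$ in these cones.}
\end{equation}

Define
\[
  M(z,r)=\sum_{B(z,r)}u,\qquad N(z,r)=\#\bigl(A\cap B(z,r)\bigr),\qquad
  e(z,r)=\frac{M(z,r)}{r^4}+\frac{N(z,r)}{r^2}.
\]
Fix $c_0\in(0,\frac12)$ so small that whenever $r\leq c_0|z|$ and
$d(z)\leq4r$, the disk $B(z,5r)$ lies in one of the cones. The next lemma shows
that the odometer does not concentrate on the rays.

\begin{lemma}
\label{lem:strip}
For sites $z\in B(o,n)$ and integers $t,r$ with $C\leq t\leq r\leq c_0|z|$,
\[
  \sum_{B(z,r)\cap\{d\leq3t\}}u\ \leq\
  Ctr\bigl(r^2e(z,5r)+\delta^{-2}\bigr)+C\delta^{-2}N(z,r).
\]
\end{lemma}

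\begin{proof}
We may assume that $d(z)\leq4r$, so that $d=|y|\leq9r$ on $B(z,5r)$. Define $F$
by $F(0)=F'(0)=0$ and $F''=1_{[K+1,4t]}$, and let
\[
  \phi(w)=\frac{F(|y(w)|)}{tr}\,\chi\Bigl(\frac{w-z}{2r}\Bigr).
\]
Then $0\leq\phi\leq C$ and $|\nabla\phi|\leq C/r$. At sites with $|y|\leq K$ we
have $L\phi=0$. Elsewhere in $B(z,5r)$ the walk is simple, so
$L(F(|y|))\geq0$, with value $\frac14$ when $K+2\leq|y|\leq4t-1$. Let $I$ be
the set of sites of $B(z,2r)$ in this range. By the product rule,
\[
  L\phi\geq\frac1{4tr}1_I-\frac C{r^2}1_{B(z,5r)} .
\]
Now~\eqref{eq:test} gives $\sum_Iu\leq Ctr(r^2e(z,5r)+\delta^{-2})$. Each
remaining site of $A\cap B(z,r)\cap\{d\leq3t\}$ has a short path to $I$, so the
lemma follows from~\eqref{eq:short}.
\end{proof}

We now rule out thin tentacles; compare \cite{JLS12} for internal DLA with
simple random walk. The proof is an iteration in the style of De Giorgi.

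\begin{lemma}
\label{lem:tentacle}
If $z\in A$ and $n^{9/20}\leq r\leq c_0|z|$, then $e(z,r)\geq c$.
\end{lemma}

\begin{proof}
Let $\Lambda\geq5$ be a large fixed integer. Consider any integer
$r\geq n^{2/5}$ with $\Lambda r\leq c_0|z|$, and write $M,N,e$ for the values
at $(z,\Lambda r)$. Since $A$ is connected, $N\geq\Lambda r$. Therefore
\begin{equation}
\label{eq:connected}
  e\geq\frac1{\Lambda r}\geq\frac1n,\qquad
  \delta^{-2}\leq\delta^2r\leq C\delta r^2e .
\end{equation}

We first claim that
\begin{equation}
\label{eq:Nbound}
  r^{-2}N(z,r)\leq Cr^{-4}M+C\delta e .
\end{equation}
If $d(z)>3r$, let $\phi(w)=\chi((w-z)/r)$. Otherwise let $\Gamma_j$ be the
nearest ray, and let
\[
  \phi(w)=\chi\Bigl(\frac{X_j(w)-X_j(z)}{(2+|\gamma_j|)r}\Bigr)\,
  \chi\Bigl(\frac{y(w)}{4r}\Bigr).
\]
In both cases $\phi\geq0$, $\phi=1$ on $B(z,r)$, $\phi=0$ outside
$B(z,\Lambda r-1)$, and $|\nabla\phi|\leq C/r$. Taylor's theorem gives
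$|L\phi|\leq C/r^2$. In the second case this uses that $LX_j=0$, and that the
second factor is constant near the ray. Thus \eqref{eq:Nbound} follows from
\eqref{eq:test} and~\eqref{eq:connected}.

Next we claim that
\begin{equation}
\label{eq:Mbound}
  r^{-4}M(z,r)\leq Ce^{12/11}.
\end{equation}
This is clear if $e>1$, so assume $e\leq1$ and let $t=\lceil re^{1/3}\rceil$.
Then $cr^{2/3}\leq t\leq r$. Let $a$ be the potential kernel of simple random
walk. The generator of that walk sends $a$ to $1_{\{o\}}$, and
$a(w)=\frac2\pi\log|w|+a_0+O(|w|^{-2})$ \cite[Theorem~4.4.4]{LL10}. For
$w\in A\cap B(z,r)$ with $d(w)>3t$, take
\[
  \phi(w')=\chi\Bigl(\frac{w'-w}t\Bigr)
  \Bigl(\frac2\pi\log t+a_0-a(w'-w)\Bigr).
\]
We have $\phi\geq-C$, $|\nabla\phi|(w')\leq C/(1+|w'-w|)$, and
$L\phi\leq-1_{\{w\}}+Ct^{-2}1_{B(w,3t)}$. By~\eqref{eq:test},
\[
  u(w)\leq C\Bigl(\frac M{t^2}+N+t+\delta^{-2}
  +\delta\sum_{w'\in B(w,3t)}\frac{u(w')}{(1+|w'-w|)^2}\Bigr).
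\]
Sum this over the at most $N$ such sites $w$, and use Lemma~\ref{lem:strip} for
the sites with $d\leq3t$. In view of~\eqref{eq:connected}, the result is
\[
  r^{-4}M(z,r)\leq C\Bigl(\frac{r^2}{t^2}\,e+\frac tr+\delta\log n\Bigr)e .
\]
The first two terms in parentheses are $O(e^{1/3})$, and
$\delta\log n\leq n^{-1/11}\leq e^{1/11}$. This proves~\eqref{eq:Mbound}.

Combining \eqref{eq:Nbound} at radius $r$ with \eqref{eq:Mbound} at radius
$\Lambda r$, we obtain a constant $C_1\geq1$ such that
\[
  e(z,r)\leq C_1\,e(z,\Lambda^2r)^{12/11}
  \qquad\text{for integers $r\geq n^{2/5}$ with $\Lambda^2r\leq c_0|z|$.}
\]
Now let $r$ be as in the statement, and let $r_0$ be the largest power of
$\Lambda^2$ not exceeding $r$. If $C_1^{11}e(z,r_0)\leq\frac12$, then by
induction $e(z,\Lambda^{-2i}r_0)\leq2^{-(12/11)^i}$ as long as the radius is at
least $n^{2/5}$. After $O(\log\log n)$ steps this bound is less than $1/n$,
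while the radius still exceeds $\Lambda n^{2/5}$. This contradicts
\eqref{eq:connected}. Hence $e(z,r)\geq\Lambda^{-8}e(z,r_0)\geq c$.
\end{proof}

\begin{lemma}
\label{lem:bounded}
We have $A\subset B(o,C\sqrt n)$. For each $\varepsilon>0$, the sum of $u$ over
$\{|z|\geq\varepsilon\sqrt n\}$ is at most $C_\varepsilon n^2$.
\end{lemma}

\begin{proof}
We construct a Lyapunov function. Choose $h_0>0$ on $\C\setminus\{o\}$,
homogeneous of degree $1$, smooth in each sector, and equal to $x-\gamma_j|y|$
in the $j$th cone. Choose smooth functions $\omega_j$, homogeneous of degree
$0$, supported in the $j$th cone and equal to $1$ in a thinner cone around
$\Gamma_j$. Let
\[
  h=h_0+\sum_j\omega_j\,(X_j-h_0).
\]
For large $|z|$ we have $h\asymp|z|$ and $|\nabla h|\leq C$. Also $Lh=0$ in
still thinner cones around the rays, and $|Lh|\leq C/|z|$ outside these by
\eqref{eq:corrector}. Let $V(z)=\sum_wP(z,w)(h(w)-h(z))^2$. The radial
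derivative of $h_0$ is bounded below, so \eqref{eq:corrector} shows that
$V\geq c$ on $\{d>K_1\}$ for a suitable $K_1$. For fixed $s$, as $|z|\to\infty$,
\[
  L(h^s)=sh^{s-1}Lh+\tfrac12s(s-1)h^{s-2}V\,(1+o(1)).
\]
Fix $s\geq2$ large. Then for large $|z|$ this is nonnegative, and it is at least
$c|z|^{s-2}$ if $d(z)>K_1$. Let $\Phi=\max((h^+)^s,C_0)$ and $\Phi(o)=C_0$,
with $C_0$ large. After increasing $K_1$, we have $L\Phi\geq0$ everywhere and
$L\Phi\geq c(1+|z|)^{s-2}$ on $\{d>K_1\}$.

Let $\rho=\lceil\max_{z\in A}|z|\rceil$, so that $c\sqrt n\leq\rho\leq n$, and
let $I=\sum u(z)(1+|z|)^{s-2}$. By~\eqref{eq:short},
\[
  I\leq C\sum u\,L\Phi+Cn\rho^s .
\]
Apply~\eqref{eq:test} to $\phi=\rho^{-s}\Phi$. On $A$ we have $|\phi|\leq C$
and $|\nabla\phi|^2\leq C\rho^{-s}(1+|z|)^{s-2}$, so
\[
  \sum u\,L\Phi\leq Cn\rho^s+C\delta I .
\]
It follows that $I\leq Cn\rho^s$. If $z$ is a point of $A$ farthest from $o$,
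this gives $e(z,c_0|z|)\leq Cn/\rho^2$. Hence $\rho\leq C\sqrt n$ by
Lemma~\ref{lem:tentacle}. The second claim now follows from
$I\leq Cn^{1+s/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:shape}}
\label{sec:shape}

Write $R=\sqrt n$. Let $U_n$ be the measure with mass $u_n(z)/(4n^2)$ at $z/R$
for each site $z$, and let $\mu_n$ be the uniform probability measure on
$A_n/R$. By Lemma~\ref{lem:bounded}, every subsequence has a further
subsequence along which $U_n\to U$ vaguely on $\C\setminus\{o\}$ and
$\mu_n\to\mu$ weakly. Both limits have bounded support, and $\mu$ is a
probability measure with density at most $1$. Applying Lemma~\ref{lem:strip}
with $r$ and $t$ proportional to $R$, and then letting $t/r\to0$, we see that
$U$ gives no mass to $\Gamma\setminus\{o\}$.

We fix such a subsequence for the next two lemmas. The first shows that an
unoccupied site forces $U$ to be small nearby.

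\begin{lemma}
\label{lem:holes}
Suppose that along a further subsequence there are sites $z_n\notin A_n$ with
$z_n/R\to z_0\neq o$. Then
\[
  \int_Q|z-z_0|^{-7/2}\,dU(z)<\infty
\]
for some open quarter disk $Q$ with vertex $z_0$. If $z_0$ lies on a ray, then
the axis of $Q$ can be taken perpendicular to that ray.
\end{lemma}

\begin{proof}
In polar coordinates $(r,\theta)$, let $g(\theta)=\cos(5\theta/4)+\frac1{10}$.
Define $\psi=r^{-3/2}g(\theta)^+$ for $r>0$ and $|\theta|<\pi/2$, and $\psi=0$
elsewhere. We have $g(\pm\pi/2)<0$ and
\[
  \Delta(r^{-3/2}g)=r^{-7/2}\bigl(\tfrac{11}{16}g+\tfrac5{32}\bigr).
\]
Let $L_0$ be the generator of simple random walk. By Taylor's theorem there is
an $r_0$ such that $L_0\psi\geq cr^{-7/2}$ at sites where $\psi>0$ and $r>r_0$.
At sites where $\psi=0$ we have $L_0\psi\geq|\nabla\psi|/4$. In particular,
$L_0\psi\geq c|\nabla\psi|^2$ whenever $r>r_0$. These bounds hold whatever
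direction is chosen as $\theta=0$.

Choose sites $z_n'$ with $d(z_n')>K+r_0+2$ and with short paths from $z_n'$ to
$z_n$. Since $u(z_n)=0$, \eqref{eq:short} gives $u\leq C\delta^{-2}$ on
$B(z_n',r_0)$. If $z_0$ is on a ray, we may assume that all $z_n'$ lie on the
same side of it, and we let $\theta=0$ be the normal direction pointing into
that side. Otherwise we use a fixed direction. For a small rational $\tau>0$,
let
\[
  \phi(z)=\psi(z-z_n')\,\chi\Bigl(\frac{z-z_n'}{\tau R}\Bigr).
\]
The walk is simple within distance $1$ of the support of $\phi$. Since
$\sum\phi\leq CR^{1/2}$, $\sum|\nabla\phi|\leq C$ and $\delta^{-2}=R^{2/5}$,
inequality~\eqref{eq:test} gives
\[
  \sum u\,\bigl(L\phi-\delta|\nabla\phi|^2\bigr)\leq CR^{1/2}.
\]
The sites of $B(z_n',r_0)$ contribute $O(\delta^{-2})$ to this sum. Those
outside $B(z_n',\tau R-1)$ contribute $O(R^4R^{-7/2})$, by
Lemma~\ref{lem:bounded}. At all other sites the summand is nonnegative, and it
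is at least $cu(z)|z-z_n'|^{-7/2}$ where $\phi>0$. Divide by $R^{1/2}$ and let
$n\to\infty$.
\end{proof}

\begin{lemma}
\label{lem:limit}
The measure $U$ has a density $v$ which solves the obstacle problem, and $\mu$
has density $1_{\{v>0\}}$.
\end{lemma}

\begin{proof}
Call $\phi$ \emph{admissible} if it is continuous, compactly supported in
$\C\setminus\{o\}$, smooth on each closed sector, and satisfies $T_j\phi=0$ for
all $j$. We first show that
\begin{equation}
\label{eq:weak}
  \int\Delta\phi\,dU=\int\phi\,d\mu\qquad\text{for all admissible $\phi$.}
\end{equation}
It suffices to treat a countable family that is dense in the piecewise $C^2$
topology. On $\Gamma_j$ let $F_j(x)=\phi(x,0)$ and
$G_j(x)=\partial_y\phi(x,0+)+\partial_y\phi(x,0-)$, extended by zero to
$x\leq0$. For small $\tau>0$ put
\[
  \Theta_j(X,Y,y)=\bigl(F_j(X)+G_j(X)Y\bigr)\chi(y/\tau).
\]
The function $\Theta_j(x-\gamma_j|y|,\,q_jy^+-p_jy^-,\,y)$ is supported in the
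$j$th cone. Because $T_j\phi=0$, it has the same values and one-sided gradients
on $\Gamma_j$ as $\phi$. Subtracting these $J$ functions from $\phi$ leaves a
$C^{1,1}$ function $\phi_0$ with $|\phi_0|\leq Cd^2$. Define
\[
  \phi_n(z)=\phi_0(z/R)+\sum_j\Theta_j\bigl(X_j(z)/R,\,Y_j(z)/R,\,y(z)/R\bigr).
\]
Then $\phi_n(z)=\phi(z/R)+O(1/R)$ and $|\nabla\phi_n|\leq C/R$. Since
$LX_j=LY_j=0$, Taylor's theorem gives $|L\phi_n|\leq C/n$ everywhere.
By~\eqref{eq:corrector}, $4nL\phi_n(z)-\Delta\phi(z/R)\to0$ uniformly on
$\{d\geq\varepsilon R\}$ for each $\varepsilon>0$. The right side
of~\eqref{eq:test} is $o(n)$ for $\phi_n$, by Lemma~\ref{lem:bounded}. Dividing
by $n$, and recalling that $U$ gives no mass to the rays, we
obtain~\eqref{eq:weak}.

In particular $\Delta U=\mu$ in each sector, so $U$ has a density
$v\in C^1\cap W^{2,2}_{\mathrm{loc}}$ there. By Lemma~\ref{lem:holes}, for each
compact set $E_0\subset\{v>0\}$ all sites of $RE_0$ are eventually occupied
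along our subsequence. So $\mu$ has density $1$ on $\{v>0\}$. On $\{v=0\}$ we
have $\Delta v=0$ almost everywhere. This proves~\eqref{eq:pde}, and shows that
$\Omega=\{v>0\}$ has area $1$.

It remains to study $v$ in a small disk centered at a point of
$\Gamma_j\setminus\{o\}$. We drop the index $j$. For $y>0$ put
\[
  V=v(x,y)+v(x,-y),\qquad\tilde V=q\,v(x,y)-p\,v(x,-y),
\]
and $b=1_\Omega(x,y)+1_\Omega(x,-y)$. Use subscripts $\mathrm e$ and
$\mathrm o$ for even and odd extensions in $y$. Let $\eta$ be smooth, odd in
$y$, and compactly supported in the disk.

The function equal to $q\eta$ for $y>0$ and to $p\eta$ for $y<0$ is admissible.
By~\eqref{eq:weak}, $\tilde V_{\mathrm o}$ has bounded Laplacian. Hence
$\tilde V$ is $C^1$ up to the ray and vanishes on it.

The function $(\partial_y\eta-\gamma\partial_x\eta)(x,|y|)$ is also admissible,
since $\partial_y^2\eta-\gamma^2\partial_x^2\eta=0$ on the ray.
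By~\eqref{eq:weak}, the odd distribution
$W=\partial_yV_{\mathrm e}-\gamma\partial_xV_{\mathrm o}$ satisfies
$\Delta W=\partial_yb_{\mathrm e}-\gamma\partial_xb_{\mathrm o}$. As $b$ is
bounded, $W$ is H\"older continuous. In the upper half-disk, write $V$ as the
sum of the Newtonian potential of $b$, which has H\"older continuous gradient,
and a harmonic function $V_0$. Then $(\partial_y-\gamma\partial_x)V_0$ is
H\"older continuous up to the ray. By Privalov's theorem, so is its harmonic
conjugate, which is $\pm(\partial_x+\gamma\partial_y)V_0$. Hence $V$ is $C^1$
up to the ray.

Since $v(x,y)=pV+\tilde V$ and $v(x,-y)=qV-\tilde V$, we conclude that $v$ is
$C^1$ up to each side of the ray and satisfies~\eqref{eq:skew}. Finally,
Green's formula and~\eqref{eq:weak} show that the difference between the two
sides of~\eqref{eq:jump} integrates to zero against every admissible $\phi$.
The restriction of such a $\phi$ to the ray is an arbitrary test function,
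so~\eqref{eq:jump} holds.
\end{proof}

By Theorem~\ref{thm:unique}, the function $v$ depends only on the rays and the
numbers $p_j,\gamma_j$. Therefore $U_n$ and $\mu_n$ converge along the full
sequence, to the same limits in both models. Let $D$ be the closure of
$\Omega=\{v>0\}$. The free boundary of a nonnegative solution of
$\Delta v=1_{\{v>0\}}$ has area zero \cite[Chapter~3]{PSU12}. So
$D\setminus\Omega$ has area zero, $D$ has area $1$, and $\partial D$ has area
zero.

\begin{lemma}
\label{lem:geometry}
The set $D$ is star-shaped about $o$ and contains $o$ in its interior. If
$z_0\neq o$ is an interior point of $D$ lying in $\bar S_j$, then the
restriction of $v$ to $\bar S_j$ and its gradient do not both vanish at $z_0$.
\end{lemma}

\begin{proof}
The odometer $u_n$ increases with $n$. Comparing $u_{\lfloor t^2n\rfloor}$ with
$u_n$ gives
\begin{equation}
\label{eq:star}
  v(tz)\geq t^2v(z),\qquad0<t\leq1,
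\end{equation}
so $D$ is star-shaped. Let $v_\varepsilon(z)=v(\varepsilon z)$. We have
$\langle\cL v,\zeta_\varepsilon\rangle\to1$ and
$\cL v(\varepsilon E')=O(\varepsilon^2)$. Thus \eqref{eq:flux} and
Lemma~\ref{lem:harnack} show that
\begin{equation}
\label{eq:origin}
  \liminf_{\varepsilon\to0}\int_Bv_\varepsilon>0
  \qquad\text{for every closed disk $B$ in an open sector.}
\end{equation}

Consider an open disk contained in a sector, possibly tangent to its sides,
with center $z_1$ and radius $\rho$. Let $h\geq v_\varepsilon$ be the harmonic
function in this disk with boundary values $v_\varepsilon$.
By~\eqref{eq:origin}, $h(z_1)\geq c$ for small $\varepsilon$. Since
$\Delta v_\varepsilon\leq\varepsilon^2$, the maximum principle and Harnack's
inequality give
\[
  v_\varepsilon(z)\geq h(z)-\frac{\varepsilon^2}4\bigl(\rho^2-|z-z_1|^2\bigr)
  \geq\bigl(\rho-|z-z_1|\bigr)
  \Bigl(\frac c{2\rho}-\frac{\varepsilon^2\rho}2\Bigr).
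\]
So $v_\varepsilon>0$ in the disk for small $\varepsilon$. Finitely many such
disks cover the part of the unit circle outside $\Gamma$. Hence $D$ contains a
small circle about $o$, and therefore the disk inside it.

Now suppose that $v$ and $\nabla v$ vanish at $z_0$. By~\eqref{eq:star}, they
vanish at $tz_0$ for all $t\geq1$. Let $O$ be the intersection of $S_j$ with
the interior of $D$. By what we have shown, $O$ is connected and contains all
points of $S_j$ near $o$, and $\Delta v=1$ in $O$. Let $\ell(z)$ be the
distance from $z$ to the line through $o$ and $z_0$. Then $v-\ell^2/2$ is
harmonic in $O$, and vanishes together with its gradient on a segment in $O$ or
on a flat part of its boundary. It therefore vanishes throughout $O$. This
contradicts~\eqref{eq:origin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
We begin with the outer bound. If it fails, then by Lemma~\ref{lem:bounded}
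there are sites $z_n\in A_n$ with $z_n/R\to z_0\notin D$ along a subsequence.
Both $U$ and $\mu$ vanish near $z_0$, so $e(z_n,\tau R)\to0$ for small fixed
$\tau>0$. This contradicts Lemma~\ref{lem:tentacle}.

Next suppose that $z_n\notin A_n$ and that $z_n/R$ converges along a
subsequence to an interior point $z_0\neq o$ of $D$. Let $Q$ be the quarter
disk from Lemma~\ref{lem:holes}. By Lemma~\ref{lem:geometry} and the
nonnegativity of $v$, either $v$ has a positive limit at $z_0$ within $Q$, or
$z_0$ lies on a ray and $v$ has a positive normal derivative there. In both
cases $v(z)\geq c|z-z_0|$ for $z\in Q$ near $z_0$. The integral in
Lemma~\ref{lem:holes} then diverges, a contradiction. This proves the inner
bound for compact sets that avoid $o$.

In particular, there are $\varepsilon>0$ and $n_0$ such that for every
$m\geq n_0$, the set $A_m$ contains all sites with
$\varepsilon\sqrt m\leq|z|\leq2\varepsilon\sqrt m$. The clusters increase, so
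$A_n$ contains all sites with
$\varepsilon\sqrt{n_0}\leq|z|\leq2\varepsilon\sqrt n$. It follows from this and
(R2) that every site can be reached from $o$ by a path of positive probability.
The origin emits infinitely many chips, and a site with infinitely many
departures uses each edge of positive probability infinitely often. So the
finitely many remaining sites are eventually occupied. Thus $D$ is the limit
shape.

Finally, consider two ray walks. After adding trivial rays, we may assume that
they have the same rays. If their skewnesses and drifts agree, then so do their
shapes, by Theorem~\ref{thm:unique}. Conversely, suppose that they have the
same shape $D$. The two solutions have Laplacian $1_D$ in each sector and have
bounded support, so they are the same function $v$. The trace $\hat v$ cannot
vanish identically on a ray. If it did, the two normal derivatives of $v$ would
be nonnegative with sum zero by~\eqref{eq:jump}, contrary to
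Lemma~\ref{lem:geometry}. As $\hat v$ has bounded support, $\partial_x\hat v$
does not vanish identically either. Hence \eqref{eq:skew} and~\eqref{eq:jump}
determine $p_j$ and $\gamma_j$ from $v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:down}]
Take the four half-axes as rays. All $q_j$ are positive, so
Theorem~\ref{thm:shape} gives the limit shape. All $\gamma_j$ are zero, so the
operators $T_j$ annihilate radial functions. Applying~\eqref{eq:green} to $v$
and $F_m(|z|^{1/2})$, and letting $m\to\infty$, we find that $v|z|^{-3/2}$ is
integrable.

Let $\phi$ be one of the integrands in the corollary. It is continuous across
the positive $x$-axis and harmonic away from it, and $\partial_y\phi(x,0-)=0$
for $x>0$. Hence $T_j(\phi\zeta_\varepsilon)=0$ for all $j$, and
\[
  \Bigl|\int_D\phi\zeta_\varepsilon\Bigr|
  =\Bigl|\int v\,\Delta(\phi\zeta_\varepsilon)\Bigr|
  \leq C\int_{\varepsilon\leq|z|\leq2\varepsilon}v\,|z|^{-3/2}.
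\]
The right side tends to zero with $\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}
\label{sec:explicit}

By Theorem~\ref{thm:unique}, it suffices to exhibit a solution of the obstacle
problem. We may ignore the area constraint, since
\eqref{eq:pde}--\eqref{eq:jump} are preserved when $v(z)$ is replaced by
$t^{-2}v(tz)$. Write
\[
  a=2/k,\qquad b=\lambda/2,\qquad F(t)={}_2F_1(a,b;1+a-b;t),
\]
so that $f(\zeta)=\zeta F(\zeta^k)$. In this section $D$ denotes the image of
the closed unit disk under $f$.

In terms of $g(\theta)=f(e^{i\theta})$, the hypergeometric equation for $F$
reads
\begin{equation}
\label{eq:ode}
  g''+kb\cot(k\theta/2)\,g'+(1-kb)\,g=0 .
\end{equation}
In the closed strip $0\leq\re\theta\leq2\pi/k$, the only possible singular
points are $0$ and $2\pi/k$, where the exponents are $0$ and $1-\lambda>0$. So
$g$ extends to a solution in the strip which is continuous on its closure. The
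same holds for $\tilde g(\theta)=\overline{g(\bar\theta)}$. By Abel's formula,
\begin{equation}
\label{eq:wronskian}
  W:=\frac{\tilde gg'-g\tilde g'}{2i}=W_0\,\sin(k\theta/2)^{-\lambda}
\end{equation}
for a constant $W_0$. For real $\theta$ we have $W=\im(\bar gg')$, so $W_0$ is
real.

\begin{lemma}
\label{lem:map}
We have $W_0>0$, and $f$ maps the unit disk conformally onto a star-shaped
Jordan domain. The set $D$ has the angles and the convexity property stated in
Theorem~\ref{thm:explicit}.
\end{lemma}

\begin{proof}
By Euler's formula, $F(t)$ is a positive multiple of
\[
  \int_0^1s^{a-1}(1-s)^{-b}(1-st)^{-b}\,ds .
\]
Since $|b|<\frac12$, it follows that $F$ is continuous with positive real part
on the closed unit disk. Thus $g$ has no real zeros, and $\arg g$ changes by
$2\pi/k$ as $\theta$ goes from $0$ to $2\pi/k$. Its derivative is $W/|g|^2$, so
$W_0>0$ and $\arg g$ is strictly increasing. By rotational symmetry, $f$ maps
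the unit circle bijectively onto a Jordan curve which meets each ray from $o$
once. By the argument principle, $f$ is conformal.

Equation~\eqref{eq:ode} is invariant under $\theta\mapsto-\theta$, so near $0$
it has the basis of solutions $1+O(\theta^2)$ and
$\theta^{1-\lambda}(1+O(\theta^2))$. Both are real for $\theta>0$, and both
occur in $g$ because $W\neq0$. As $1-\lambda<2$, the interior angle at $g(0)$
is $\pi(1-\lambda)$. For real $\theta$, equation~\eqref{eq:ode} gives
$\im(\overline{g'}g'')=(1-kb)W$, so the curvature of the sides has the sign of
$1-k\lambda/2$. Hence $D$ is convex exactly when $0\leq\lambda\leq2/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $S=\{0<\arg z<2\pi/k\}$. By symmetry, $z=g(\theta)$ maps the upper half of
the strip conformally onto the interior of $D\cap S$. There we define
\[
  v=\frac{|z|^2}4-\frac12\re\int\tilde g\,dg,
  \qquad\text{so that}\qquad
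  \partial_zv=\frac{\bar z-\tilde g(\theta)}4 .
\]
The gradient of $v$ vanishes on the closed arc where $\theta$ is real. Choose
the constant of integration so that $v=0$ on this arc, and set $v=0$ on
$S\setminus D$. Then $\Delta v=1_D$ in $S$, and $v$ is $C^1$ up to the sides of
$S$, away from $o$.

Consider the function $\Pi=2v-x\partial_xv-y\partial_yv$. It is harmonic inside
$D\cap S$ and vanishes on the arc. Differentiating the formula for
$\partial_zv$ gives $\partial_\theta\Pi=(g\tilde g'-\tilde gg')/4=-iW/2$. With
$\theta=\theta_1+i\theta_2$, this says that
\begin{equation}
\label{eq:pressure}
  \partial_{\theta_1}\Pi=\im W,\qquad\partial_{\theta_2}\Pi=\re W .
\end{equation}
In the strip $\re\sin(k\theta/2)\geq0$, so $\re W>0$ by~\eqref{eq:wronskian}.
Hence $\Pi>0$ inside $D\cap S$. The radial derivative of $v/|z|^2$ is
$-\Pi/|z|^3$, so $v>0$ there as well. This proves~\eqref{eq:pde}.

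The side $\theta_1=0$ corresponds to the segment from $o$ to $f(1)$. There
$\arg W=-\pi\lambda/2$, and the directions of increasing $\theta_1$ and
$\theta_2$ correspond to increasing $y$ and decreasing $x$. By
\eqref{eq:pressure}, $\partial_y\Pi=\gamma\,\partial_x\Pi$ on the segment,
where $\gamma=\tan(\pi\lambda/2)$. In terms of
$\beta(x)=(\partial_yv-\gamma\partial_xv)(x,0+)$, this equation reads
$\beta-x\beta'=0$. So $\beta$ is a constant multiple of $x$. Since $\nabla v$
vanishes at $f(1)$, we have $\beta=0$.

The function $v$ is symmetric about the bisector of $S$, because it and its
mirror image have the same Laplacian and bounded support. Extend it to the
plane by rotations through multiples of $2\pi/k$. The result is symmetric about
each of the $k$ rays. So \eqref{eq:skew} holds with $p=\frac12$, and
\eqref{eq:jump} reduces to $\beta=0$. Across any additional trivial ray, both
conditions hold because $v$ is $C^1$.
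\end{proof}

\section{Proof of Theorem~\ref{thm:polygon}}
\label{sec:polygon}

We first show that arbitrary parameters can be realized by small changes in the
transition probabilities.

\begin{lemma}
\label{lem:realize}
Given rays $\Gamma_j$, numbers $p_j\in(0,1)$ and $\gamma_j\in\R$, and
$\varepsilon>0$, there is a ray walk with these parameters whose transition
probabilities are all within $\varepsilon$ of $\frac14$. If the rays pass
through nonzero lattice points and all $p_j,\gamma_j$ are rational, then the
transition probabilities can be taken from a finite set of rational numbers.
\end{lemma}

\begin{proof}
Fix a ray and drop the index $j$. For large $\ell$, let $b(y)=|y|$ if
$|y|\geq\ell$, and $b(y)=(y^2+\ell^2)/(2\ell)$ otherwise. Define
\[
  \Psi=(X,Y)=\Bigl(x-\gamma b(y),\ \frac{y+(q-p)b(y)}2\Bigr).
\]
These functions have the form required in (R3). Since
$\partial_yY\geq\min(p,q)$, the derivative of $\Psi$ has an inverse which is
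bounded uniformly in $\ell$. This derivative is also Lipschitz, with constant
$O(1/\ell)$. Let $\mathbf e_1,\mathbf e_2$ be the lattice basis vectors, and
look for probabilities $P(z,z\pm\mathbf e_i)=\frac14\pm t_i$. The equation
$L\Psi(z)=0$ becomes
\[
  \sum_{i=1}^2t_i\bigl(\Psi(z+\mathbf e_i)-\Psi(z-\mathbf e_i)\bigr)
  =-\frac14\sum_{|w-z|=1}\bigl(\Psi(w)-\Psi(z)\bigr).
\]
For large $\ell$ this has a unique solution $(t_1,t_2)$, which is $O(1/\ell)$,
depends only on $y$, and vanishes for $|y|\geq\ell+1$. Use these probabilities
in the strip along each ray, outside a disk so large that the strips are
disjoint. Use simple random walk elsewhere. Conditions (R1)--(R4) then hold.

In the rational case, let $\xi$ be a lattice vector along the ray, and take
$\ell|\xi|$ to be an integer. The functions $|\xi|x$ and $|\xi|y$ take integer
values on $\Z^2$, so $|\xi|\Psi$ takes rational values. Thus $t_1,t_2$ are
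rational, and $y$ takes only finitely many values in the strip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
The rays through the vertices cut the polygon into triangles with apex $o$. In
each triangle, let $v$ be half the squared distance to the line through the
side opposite $o$. Set $v=0$ outside the polygon. Then~\eqref{eq:pde} holds.

Consider a ray, with its vertex at $(\rho,0)$. Write the outer unit normals of
the two sides at this vertex as $(\cos\beta_+,\sin\beta_+)$ for $y>0$ and
$(\cos\beta_-,-\sin\beta_-)$ for $y<0$, where $|\beta_\pm|<\pi/2$. For
$0<x<\rho$,
\[
  v(x,0\pm)=\tfrac12(\rho-x)^2\cos^2\beta_\pm,\qquad
  \pm\partial_yv(x,0\pm)=-(\rho-x)\sin\beta_\pm\cos\beta_\pm,
\]
and all these quantities vanish for $x\geq\rho$. So \eqref{eq:skew}
and~\eqref{eq:jump} hold with
\[
  p=\frac{\cos^2\beta_+}{\cos^2\beta_++\cos^2\beta_-}\in(0,1),\qquad
  \gamma=p\tan\beta_++q\tan\beta_- .
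\]
Lemma~\ref{lem:realize} provides a ray walk with these parameters. By Theorems
\ref{thm:shape} and~\ref{thm:unique}, its limit shape is a dilate of the
polygon. If the vertices are rational, then so are $\tan\beta_\pm$, $p$ and
$\gamma$. The transition probabilities can then be given a common denominator,
which serves as the period of the rotors.
\end{proof}

\section{Periodic Mechanisms}
\label{sec:periodic}

We close by verifying that Theorem~\ref{thm:shape} applies to general periodic
modifications.

\begin{lemma}
\label{lem:periodic}
Let $P$ satisfy \textup{(R1)} and \textup{(R2)}. Suppose that at all but
finitely many sites of a cone around $\Gamma_j$, it agrees with a
nearest-neighbor transition matrix $P'$ which is simple for $|y|>K$ and is
invariant under translation by a nonzero lattice vector $\xi$ parallel to
$\Gamma_j$. If the $P'$-walk can cross the strip $|y|\leq K$ in at least one
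direction, then \textup{(R3)} holds for $\Gamma_j$. Moreover, $p_j>0$ if and
only if it can cross upward, and $q_j>0$ if and only if it can cross downward.
\end{lemma}

\begin{proof}
Let $L'$ be the generator of $P'$, and let $b_\pm=(\pm y-K-2)^+$. The functions
$f_0=L'x$ and $f_\pm=L'b_\pm$ descend to the cylinder $\Z^2/\Z\xi$, where they
are supported in the finite set $I=\{|y|\leq K+3\}$. Each of $f_\pm$ is
nonnegative, is not identically zero, and is supported in $\{\pm y>K\}$.

The walk on the cylinder returns to $I$ almost surely. Let $P_I$ be the
transition matrix of its successive visits to $I$. The sites of $\{y>K\}$
communicate with one another, as do those of $\{y<-K\}$, and by (R2) every site
leads to one of these two sets. Since a crossing is possible, $P_I$ has a
unique closed class, and hence a unique stationary law $\pi$. Furthermore,
$\pi(f_+)>0$ exactly when an upward crossing is possible, and $\pi(f_-)>0$
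exactly when a downward crossing is possible. Define
\[
  p_j=\frac{\pi(f_+)}{\pi(f_++f_-)},\qquad
  \gamma_j=\frac{\pi(f_0)}{\pi(f_++f_-)} .
\]
Let $\phi$ be $x-\gamma_j(b_++b_-)$ or $q_jb_+-p_jb_-$. Then $\pi(L'\phi)=0$,
so there is a function $\psi$ on $I$ with $\psi-P_I\psi=L'\phi$. Extend $\psi$
to the cylinder as its expected value at the first visit to $I$, and lift it to
$\Z^2$. The result is bounded and satisfies $L'(\phi+\psi)=0$. The two
functions $\phi+\psi$ are the required $X_j$ and $Y_j$.
\end{proof}

\end{document}
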